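\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Lat}{\operatorname{Lat}}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C^\bullet}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title[Representability of infinite Grassmannians]
{The representability of infinite Grassmannians over arbitrary base rings}
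\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our purpose is to decide exactly when the infinite Grassmannian of a Tate module over a commutative ring is a scheme. As applications, we characterize the base rings over which this always happens, and we construct explicit Grassmannians that are not schemes.

Over a field, \'Alvarez, Mu\~noz and Plaza ([{\bf AMP}]) proved that the Grassmannian is a separated scheme, and they used its determinant bundle to embed it in a projective space. A relative version was studied in [{\bf P2}]. The general notion of a family of Tate spaces is Drinfeld's notion of a Tate module $M$ ([{\bf D}]). Very recently Badulin and Levashev ([{\bf BL}], Theorem 1) showed that $\Gr(M)$ is always a separated algebraic space, and that it is a scheme if $M$ is elementary. For the companion Grassmannian of lattices $\Lat(M)$, Drinfeld had shown that it is an ind-algebraic space, and an ind-scheme if the determinant gerbe of $M$ is trivial ([{\bf D}], Proposition 3.8 and the remarks after it). These results give sufficient conditions, but do not say whether any condition is needed.

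We give a necessary and sufficient one. The components of the fibres of $\Gr(M)$ are parametrized by a scheme $D$, \'etale over the base, and the determinant gerbe defines a class $\delta\in H^2_{\text{\'et}}(D,\Gm)$. Our main result (Theorem \ref{main}) is that, for every ring and every Tate module,
$$
\begin{aligned}
\Gr(M)\text{ is a scheme}&\iff \Lat(M)\text{ is an ind-scheme}\\
&\iff \delta\text{ is torsion Zariski-locally on }D.
\end{aligned}
$$
There is no noetherian, normality or countability hypothesis. We also determine which finite subsets of $\Gr(M)$ lie in an affine open subscheme (Theorem \ref{finite}). Sufficiency comes from a Pl\"ucker immersion, constructed in \S3. Necessity is proved in \S4. Over a normal base we extract a divisor from the complement of an affine open subscheme, an idea that Raynaud used for homogeneous spaces of finite type ([{\bf R}]). A patching argument then removes the hypotheses on the base.

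In \S5 we combine the criterion with theorems of Saito ([{\bf S}]) and of Braunling, Groechenig and Wolfson ([{\bf BGW}]). The outcome is that the representability theorem of [{\bf AMP}] holds for all Tate modules over a local ring $R$ if and only if $H^2_{\text{\'et}}(\Spec R,\Gm)$ is a torsion group. The examples of \S6 are independent of \S5. Over any field, a $4\times4$ idempotent matrix gives a Tate module on a threefold whose Grassmannian is not a scheme. In characteristic zero there is an example on a normal surface, and no noetherian example has smaller dimension.

\section{Infinite Grassmannians}

Rings are commutative, and ``locally'' refers to the Zariski topology unless another one is named. We write $H^2(-)$ for $H^2_{\text{\'et}}(-,\Gm)$. This functor commutes with filtered colimits of rings. We often use Kaplansky's theorem that projective modules over a local ring are free. The material of this section is essentially known ([{\bf AMP}], [{\bf D}], [{\bf BL}]); we prove it in the form needed later.

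\begin{defn}[Drinfeld]
An elementary Tate $R$-module is a topological module $P\oplus Q^*$, where $P$ and $Q$ are discrete projective modules and $Q^*$ has the topology of pointwise convergence. A Tate module is a topological direct summand of an elementary one.
\end{defn}

For an $R$-algebra $C$, the completed base change of $M$ is denoted by $M_C$. Every Tate module becomes elementary on a Nisnevich covering, hence on an \'etale covering ([{\bf D}], Theorem 3.4).

\begin{defn}
If $M=L\oplus A$ topologically, with $L$ discrete and projective and $A$ the dual of a projective module, we call $L$ a discrete submodule and $A$ a lattice. We denote by $\Gr(M)$ the \'etale sheaf associated with
$$C\rightsquigarrow\{\text{discrete submodules of }M_C\},$$
and by $\Lat(M)$ the functor $C\rightsquigarrow\{\text{lattices of }M_C\}$.
\end{defn}

By [{\bf BL}] the sheafification changes nothing, but we shall not need this. Over a field, $\Gr(\widehat V)$ is the Grassmannian of [{\bf AMP}]. Our lattices are the coprojective lattices of [{\bf D}], where $\Lat(M)$ is called the co-Sato Grassmannian.

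\begin{lem}\label{lattices}
Let $M=P\oplus A$ with $A=Q^*$, and let $A'$ be another lattice. Locally on $\Spec R$ there are finite free direct summands $P_0\subseteq P$ and $Q_0\subseteq Q$ such that
$$Q_0^\perp\subseteq A'\subseteq P_0\oplus A,$$
where $Q_0^\perp\subseteq A$ is the annihilator of $Q_0$. If $A\subseteq A'$, then $A'/A$ is finitely generated and projective.
\end{lem}

\begin{proof}
A continuous map from $Q^*$ to a discrete projective module $N$ is given by a tensor in $Q\otimes N$, as one sees by reducing to $Q$ free. It therefore takes values in a finitely generated submodule, and it kills the annihilator of a finitely generated submodule of $Q$.

Finitely many elements of a projective module which are independent at a prime span a free direct summand near that prime, since there are linear forms whose determinant on them is invertible there. By Kaplansky's theorem, a finitely generated submodule is then locally contained in a finite free summand. Applying these remarks to $A'\to P$ and $A\to M/A'$ gives the first assertion. If $A\subseteq A'$, the kernel $A'/A$ of $M/A\to M/A'$ is a direct summand contained in a finitely generated submodule.
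\end{proof}

In particular, the lattices between two given ones $A_-\subseteq A_+$ are parametrized by the ordinary Grassmannian of $A_+/A_-$.

\begin{lem}
For a discrete submodule $L$ and a lattice $A$, the complex $\cC_A(L)=(L\to M/A)$, placed in degrees $-1$ and $0$, is perfect. It is acyclic if and only if $M=L\oplus A$.
\end{lem}

\begin{proof}
Write $M=L\oplus A'=L'\oplus A$, and let $u:L\to L'$ and $v:L'\to L$ be the projections. The maps $1-vu$ and $1-uv$ factor through $A\to L$ and $A'\to L'$. So the identity of the complex is homotopic to a map with values in finitely generated submodules. Hence every morphism from $\cC_A(L)$ to a direct sum of complexes factors, up to homotopy, through a finite subsum. The complex is thus a compact object of the derived category, that is, a perfect one ([{\bf St}], Tag 07LT). The last assertion is clear because $A$ is open.
\end{proof}

\begin{prop}\label{charts}
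Let $M=P\oplus A$ with $A=Q^*$. The complements of $A$ form an open subfunctor
$$F_A=\Spec\Sym(P\otimes Q)\subseteq\Gr(M).$$
The charts $F_{A'}$, for lattices $A'$ defined over localizations $R_f$, cover $\Gr(M)$. If $P$ and $Q$ are free, lattices defined over $R$ suffice. Consequently $\Gr(M)$ is a separated scheme for $M$ elementary, and a separated algebraic space for any $M$.
\end{prop}

\begin{proof}
For a discrete submodule $L$, one has $L_C\subseteq P_C$ if and only if the image of the pairing $L\otimes Q\to R$ vanishes in $C$. Thus equality of two discrete submodules is a closed condition. It follows that the presheaf embeds in $\Gr(M)$ and that the diagonal is a closed immersion.

The complements of $A_C$ are the graphs of the linear maps $x:P_C\to Q_C^*$, which gives the formula for $F_A$. This subfunctor is open because acyclicity of a perfect complex is an open condition.

Let $L$ be a point with values in a field $\kappa$. Choose finitely many elements of $Q$ giving a basis of the dual of $L\cap A_\kappa$, and finitely many elements of $P$ giving a basis of $M_\kappa/(L+A_\kappa)$. After localization they span free summands $Q_0$ and $P_0$. In the free case we take them from fixed bases and do not need to localize. Then $A'=P_0\oplus Q_0^\perp$ is a lattice and $L\oplus A'_\kappa=M_\kappa$. The assertion for general $M$ follows by \'etale descent.
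\end{proof}

A \emph{dimension theory} assigns a locally constant integer $d(A)$ to each lattice of each $M_C$, compatibly with base change, so that $d(A')-d(A)=\operatorname{rank}(A'/A)$ for $A\subseteq A'$. Dimension theories form a $\Z$-torsor $\Dim_M$ over $\Spec R$ ([{\bf D}], \S3.5). Being separated and \'etale over $\Spec R$, it is a scheme ([{\bf St}], Tag 0418).

From now on we put $X=\Gr(M)$ and $Y=\Lat(M)$. There is a morphism $\pi:X\to\Dim_M$, given on fibres by the index
$$\pi(L)(A)=\dim(L\cap A)-\dim M/(L+A).$$
There is also a morphism $\pi':Y\to\Dim_M$, which sends a lattice to the dimension theory vanishing on it. If $M=L\oplus A$ then $\pi(L)=\pi'(A)$. Hence $\pi$ and $\pi'$ have the same image, and it is open by Proposition \ref{charts}.

\begin{defn}
The scheme of components is the open subscheme $D=\pi(X)$ of $\Dim_M$. For a $D$-scheme $T$ we put $X_T=X\times_DT$. A lattice $A$ over $T$ has index zero if $\pi'(A)$ is the structure morphism $T\to D$.
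\end{defn}

Lattices of index zero exist \'etale-locally on $D$, and over every field-valued point of $D$. If no fibre of $M$ is discrete or linearly compact, then $D=\Dim_M$.

\section{Determinant Bundles}

Let $A$ be a lattice over a $D$-scheme $T$. Following [{\bf AMP}], \S3, we apply the determinant of Knudsen and Mumford ([{\bf KM}]) to the complex $\cC_A(\mathcal L)$, where $\mathcal L$ is the universal discrete submodule. We obtain a line bundle $\cD_A$ on $X_T$, the dual determinant bundle of [{\bf AMP}]. If $A$ has index zero, the determinant of the differential is a section $\omega_A$ of $\cD_A$ which is invertible exactly on $F_A$. For $A\subseteq A'$, additivity gives an isomorphism
\begin{equation}\label{add}
\det(A'/A)\otimes\cD_{A'}\simeq\cD_A .
\end{equation}
By Lemma \ref{lattices}, all the bundles $\cD_A$ are therefore isomorphic locally on $T$.

\begin{lem}\label{fibre}
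Let $\Spec K\to D$ be a point with values in a field, and let $A,A'$ be lattices of index zero. Then $X_K$ is integral. On $F_{A'}$ the section $\omega_A$ is given by a unit or by a prime polynomial. The zero scheme $\Theta_A$ of $\omega_A$ is empty or integral.
\end{lem}

\begin{proof}
Write $A=(A\cap A')\oplus E$, and choose a complement $P'$ of $A'$ containing $E$. If $L$ is the graph of $x:P'\to A'$, then $\cC_A(L)$ is quasi-isomorphic to the map $E\to A'/(A\cap A')$ induced by $x$. Thus $\omega_A$ is the determinant of a generic square matrix, possibly of size zero. This proves the second assertion.

It remains to prove irreducibility, and for this we may assume that $K$ is infinite. It suffices to show that any two points $L_1\in F_{A_1}$ and $L_2\in F_{A_2}$, with values in a field $\kappa$, lie in a common chart. Choose lattices $A_-\subseteq A_1,A_2\subseteq A_+$, and let $G$ be the Grassmannian of lattices of index zero between $A_-$ and $A_+$. The complements of $L_i$ form a nonempty open subset of $G_\kappa$. Since $G_\kappa$ is irreducible and $G(K)$ is dense in it, some point of $G(K)$ is a complement of both.
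\end{proof}

\begin{lem}\label{functions}
For every $D$-scheme $T$ one has $H^0(X_T,\cO)=H^0(T,\cO)$. If $A$ is a lattice of index zero over $T$, sections of line bundles on $X_T$ are determined by their restrictions to $F_A$.
\end{lem}

\begin{proof}
Over a local ring of $T$, the section $\omega_A$ is given on any chart by a polynomial with an invertible coefficient, by Lemma \ref{fibre}. Such a polynomial is not a zero divisor. This proves the second assertion.

The first is \'etale-local, so assume that $T=\Spec C$ and $M_C=P\oplus Q^*$, with $A=Q^*$ of index zero. We must show that a global function restricts to a constant $\varphi\in\Sym(P\otimes Q)$. We may suppose that $C$ is local. Then $P=P_0\oplus P_1$ and $Q=Q_0\oplus Q_1$, with $P_0,Q_0$ finite free and $\varphi\in\Sym(P_0\otimes Q_0)$. Consider the Grassmannian of summands $W\subseteq P_0\oplus Q_0^*$ of the same rank as $P_0$. It maps to $X_T$ by $W\mapsto W\oplus P_1$. The pull-back of our function is constant, and it equals $\varphi$ on the big cell.
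\end{proof}

\begin{defn}
For a $D$-scheme $T$, let $\cG(T)$ be the groupoid of line bundles on $X_T$ which, \'etale-locally on $T$, are isomorphic to some $\cD_A$. By Lemma \ref{functions}, $\cG$ is a $\Gm$-gerbe over $D$. Its class is denoted by $\delta\in H^2(D)$.
\end{defn}

\begin{rem}\label{alpha}
A \emph{determinant theory} assigns a line bundle $\Delta(A)$ to each lattice, together with isomorphisms $\Delta(A)\otimes\det(A'/A)\simeq\Delta(A')$ for $A\subseteq A'$, compatible with base change and with chains of lattices. These theories form the determinant gerbe of Kapranov and Drinfeld ([{\bf D}], \S3.6 and \S5), whose class we denote by $\alpha\in H^2(R)$. Each lattice $A$ trivializes it, by the normalization $\Delta(A)=\cO$. By \eqref{add}, the bundles $\Delta(A)\otimes\cD_A$ glue to an object of $\cG$. Hence $\delta$ is the pull-back of $\alpha$ to $D$.
\end{rem}

If $Z$ lies over $D$, a \emph{line bundle of weight $n$} on $Z$ is a line bundle on $Z\times_D\cG$ on which the automorphisms $\Gm$ act by the $n$-th power. Such a bundle exists if and only if $n\delta$ vanishes on $Z$. Bundles of weight zero are ordinary line bundles.

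There is a tautological bundle $\cD$ of weight $1$ on $X$. There is also a bundle $\cD'$ of weight $-1$ on $Y$, whose value at $(A,N)\in Y\times_D\cG$ is $\pi_*\mathcal Hom(N,\cD_A)$. Fix $N$ and two lattices $A_-\subseteq A_+$. By \eqref{add}, on the lattices $A$ of index zero between them, $\cD'$ is the Pl\"ucker bundle $\det(A_+/A)$, up to a line bundle from the base.

\subsection{Global sections and Pl\"ucker morphisms}

\begin{thm}\label{plucker}
Let $T$ be a $D$-scheme on which $n\delta$ vanishes, with $n\geq1$. Then there are a quasi-coherent sheaf $\Omega$ on $T$ and a closed immersion
$$X_T\hookrightarrow\mathbb P(\Omega)=\operatorname{Proj}\Sym\Omega .$$
\end{thm}

\begin{proof}
Twisting $\cD^n$ by a bundle of weight $-n$ on $T$, we get a line bundle $N$ on $X_T$ which is \'etale-locally isomorphic to $\cD_A^n$. On the small \'etale site of $T$, let $\Omega\subseteq\pi_*N$ be the submodule generated by the local sections $\omega_{A_1}\cdots\omega_{A_n}$, with all $A_i$ of index zero. By Lemma \ref{functions}, these sections are well defined up to units of the base. They generate $N$ by Proposition \ref{charts}.

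To see that $\Omega$ is quasi-coherent, we may assume that $T=\Spec C$ and $M_C=P\oplus A$, with $A=Q^*$ of index zero. Let $W\subseteq\Sym(P\otimes Q)$ be spanned by the minors
$$\det\big(x(p_i)(q_j)\big)_{1\leq i,j\leq r},\qquad r\geq0,\quad p_i\in P,\quad q_j\in Q.$$
It is the image of $\bigoplus_r\wedge^rP\otimes\wedge^rQ$, so its formation commutes with flat base change. We claim that the functions $\omega_{A'}/\omega_A$ on $F_A$ generate exactly the sheaf associated with $W$.

Given $A'$, choose $P_0,Q_0$ as in Lemma \ref{lattices} and put $A_+=P_0\oplus A$. If $L$ is the graph of $x$, then $\cC_{A'}(L)$ is quasi-isomorphic to its subcomplex $L\cap A_+\to A_+/A'$. Compare both $\cD_A$ and $\cD_{A'}$ with $\cD_{A_+}$ by \eqref{add}. We find that, up to a unit of the base, $\omega_{A'}/\omega_A$ is the determinant of
$$P_0\xrightarrow{\ (1,x)\ }P_0\oplus Q_0^*\longrightarrow A_+/A'.$$
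The second arrow does not depend on $x$. So this determinant belongs to $W$, by the Cauchy--Binet formula.

Conversely, given $p_1,\dots,p_r$ and $q_1,\dots,q_r$, define $y:A\to P$ by $y(a)=\sum a(q_i)p_i$. The lattice $A'=\{a-y(a):a\in A\}$ is a complement of $P$, so it has index zero. For this lattice the determinant above is
$$\det(1+yx)=\sum_{J\subseteq\{1,\dots,r\}}\det\big(x(p_i)(q_j)\big)_{i,j\in J}.$$
Induction on $r$ completes the proof of the claim. By Lemma \ref{functions}, $\Omega$ is thus associated with the module spanned by the $n$-fold products of elements of $W$.

We obtain a morphism $X_T\to\mathbb P(\Omega)$, and we may check \'etale-locally on $T$ that it is a closed immersion. The target is covered by the affine open sets where a product $\omega=\omega_{A_1}\cdots\omega_{A_n}$ is invertible. The preimage of such a set is $\bigcap F_{A_i}$, which is obtained from $F_{A_1}$ by inverting the functions $\omega_{A_i}/\omega_{A_1}$. Apply the claim to $A=A_1$ and note that $W\supseteq P\otimes Q$. It follows that the ring of this preimage is generated by ratios $\omega_{A'}/\omega_{A_i}$. Each of these is a section of $\Omega$ divided by $\omega$, so the map of rings is surjective.
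\end{proof}

\section{Affine open subschemes of the Grassmannian}

We now show that an affine open subscheme forces $\delta$ to be torsion. We work first over a field, then over a normal domain, and finally over an arbitrary ring.

\subsection{Fields and normal domains}

\begin{lem}\label{section}
Let $\Spec K\to D$ be a point with values in a field, and let $U\subseteq X_K$ be a nonempty affine open subscheme. Then, for some lattice $A$ and some $n\geq1$, the bundle $\cD_A^n$ has a global section without zeros on $U$.
\end{lem}

\begin{proof}
If $U=X_K$, then $X_K=\Spec K$ by Lemma \ref{functions}, and the statement is trivial. Otherwise choose a chart $F_A\not\subseteq U$. Then $U\cap F_A$ is a nonempty affine open subset of $F_A$, different from $F_A$. So it carries a regular function $a/b$, where $a,b$ are coprime polynomials and $b$ is not constant. By unique factorization, $b$ has no zeros on $U\cap F_A$.

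By Lemma \ref{functions}, $b$ does not extend to $X_K$. By Lemma \ref{fibre}, it therefore has a pole of some order $n\geq1$ along the integral divisor $\Theta_A$. Then $s=b\,\omega_A^n$ is given on each chart by a polynomial coprime to the equation of $\Theta_A$. Suppose that $s$ vanished at a point of $U$. In a chart, this point would lie on the hypersurface defined by a prime factor of $s$. The generic point of that hypersurface belongs to $U\cap F_A$, where $s$ has no zeros. This is a contradiction.
\end{proof}

Let $V$ be a valuation ring with fraction field $F$. We call a $V$-scheme \emph{admissible} if its closed fibre is irreducible and it is covered by open subschemes which are affine spaces over $V$, of any dimension. Ordinary Grassmannians of fixed rank are admissible. By Proposition \ref{charts} and Lemma \ref{fibre}, so is $X_V$ whenever there is a lattice of index zero over $V$.

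\begin{lem}\label{gauss}
Let $G$ be an admissible $V$-scheme, $N$ a line bundle on $G$, and $U\subseteq G$ a nonempty open subset. If $s\in H^0(G_F,N)$ has no zeros on $U_F$, then $cs$ extends to a generator of $N|_U$ for some $c\in F^\times$.
\end{lem}

\begin{proof}
Every chart contains the generic point $\eta$ of the closed fibre. So $G$ is integral, and $s$ is nonzero on each chart. The bundle $N$ is trivial on the charts, since polynomial rings over $V$ are GCD domains.

A polynomial over $F$ is primitive (it has coefficients in $V$, one of them a unit) if and only if it is a unit at $\eta$. Choose $c$ so that $cs$ is primitive on one chart. Then $cs$ generates $N_\eta$, so it is primitive on every chart. By Gauss's lemma, the coordinate rings of its zero scheme have no $V$-torsion. Hence the generic fibre of this zero scheme is dense in it. As the generic fibre misses $U$, so does the whole zero scheme.
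\end{proof}

The next statement will be applied to both Grassmannians.

\begin{prop}\label{normal}
Let $B$ be an integrally closed domain with fraction field $K$, and let $\Spec B\to D$ be a morphism. Let $Z$ be an algebraic space over $B$, $\Lambda$ a line bundle of weight $\pm1$ on $Z$, and $U\subseteq Z$ an open subspace. Let $B'$ be a faithfully flat \'etale $B$-algebra with $\cG(B')\neq\emptyset$, and let $\sigma\in U(B')$. Denote by $\sigma_1,\sigma_2$ its two pull-backs to $B''=B'\otimes_BB'$. Assume that:
\begin{enumerate}
\item for some object of $\cG(K)$ and some $n\geq1$, the resulting line bundle $\Lambda^n$ on $Z_K$ has a section $s$ without zeros on $U_K$;
\item for every homomorphism from $B''$ to a valuation ring $V$, there is a $V$-morphism $G\to Z_V$, with $G$ admissible, through which both $\sigma_1$ and $\sigma_2$ factor.
\end{enumerate}
Then $n\delta=0$ in $H^2(B)$.
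\end{prop}

\begin{proof}
The bundle $E=\mathcal Hom(\sigma_1^*\Lambda^n,\sigma_2^*\Lambda^n)$ has weight zero, so it is an invertible $B''$-module. The ratio
$$\rho=s(\sigma_2)/s(\sigma_1)$$
generates $E\otimes_BK$. We show that it extends to a generator of $E$.

Since $B''$ is \'etale over $B$, it is a finite product of integrally closed domains containing $B$. Let $F$ be the fraction field of one factor, and let $V$ be a valuation ring of $F$ containing that factor. Choose an object of $\cG(V)$. Over $F$ it is isomorphic to the given object of $\cG(K)$. In this way $\Lambda^n$ becomes an ordinary line bundle on the scheme $G$ of (2), and $s$ becomes a section over $G_F$. Apply Lemma \ref{gauss} to the preimage of $U$. For some $c\in F^\times$, both $cs(\sigma_1)$ and $cs(\sigma_2)$ are generators over $V$. Hence $\rho$ generates $E\otimes V$. An integrally closed domain is the intersection of its valuation overrings, so $\rho$ generates $E$.

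The cocycle condition for $\rho$ is evident over $K$, and it holds over $B$ by flatness. Therefore $\sigma^*\Lambda^n$ descends to a line bundle of weight $\pm n$ on $\Spec B$.
\end{proof}

\subsection{Arbitrary rings}

\begin{lem}\label{milnor}
Let $O=O_1\times_{O_3}O_2$, with $O_1\to O_3$ surjective, and let $\mathcal H$ be a $\Gm$-gerbe over $O$. Then
$$\mathcal H(O)\simeq\mathcal H(O_1)\times_{\mathcal H(O_3)}\mathcal H(O_2).$$
In particular, $H^2(O)\to H^2(O_1)\oplus H^2(O_2)$ is injective if $\Pic O_3=0$.
\end{lem}

\begin{proof}
The square of rings stays cartesian under \'etale base change, and both sides define stacks on the \'etale site of $O$. So we may assume that $\mathcal H$ is trivial. The assertion is then Milnor's patching theorem for invertible modules ([{\bf M}], \S2).
\end{proof}

\begin{lem}\label{reduction}
Let $O$ be a semilocal ring and $\beta\in H^2(O)$. If $\beta$ is torsion on the normalization of $O/\mathfrak p$ for every prime $\mathfrak p$, then $\beta$ is torsion.
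\end{lem}

\begin{proof}
Suppose not. The set of ideals $I$ such that $\beta$ has infinite order on $O/I$ is closed under unions of chains, so it has a maximal element. Dividing by it, we may assume that $\beta$ has infinite order on $O$ but is torsion on every proper quotient.

If $a\neq0$ and $a^2=0$, then $H^2(O)\to H^2(O/a)$ is injective, because quasi-coherent sheaves on an affine scheme have no higher cohomology. Thus $O$ is reduced. If $ab=0$ with $a,b\neq0$, then $(a)\cap(b)=0$ and
$$O=O/a\times_{O/(a,b)}O/b.$$
Semilocal rings have trivial Picard group, so Lemma \ref{milnor} would make $\beta$ torsion. Thus $O$ is a domain.

By hypothesis $\beta$ is torsion on the normalization of $O$, hence on a finite $O$-subalgebra $O'$ of it. The conductor $\mathfrak c$ of $O\subseteq O'$ is nonzero, $O'/\mathfrak c$ is semilocal, and $O=O'\times_{O'/\mathfrak c}O/\mathfrak c$. Lemma \ref{milnor} again makes $\beta$ torsion, which is a contradiction.
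\end{proof}

\begin{thm}\label{finite}
A finite set $\Sigma$ of points of $\Gr(M)$ is contained in an affine open subscheme if and only if $\delta$ is torsion on an open neighbourhood of $\pi(\Sigma)$ in $D$.
\end{thm}

\begin{proof}
By Zariski's main theorem, the quasi-compact open subsets of $D$ are quasi-affine. So $\pi(\Sigma)$ has a basis of affine neighbourhoods $T$. If $\delta$ is torsion on one of them, then $X_T$ is closed in the Proj of a graded ring, by Theorem \ref{plucker}. By homogeneous prime avoidance, $\Sigma$ lies in an affine open subscheme.

Conversely, let $U\supseteq\Sigma$ be affine and open. We first show that $U\to D$ has a section over an \'etale neighbourhood of each $d\in\pi(\Sigma)$. Pass to an affine \'etale neighbourhood carrying a lattice $A$ of index zero. By Lemma \ref{fibre}, $U$ meets the fibre of $F_A$ over $d$. Since $P\otimes Q$ is projective, $F_A$ is a retract of an affine space. The preimage of $U$ in that space contains the locus where a polynomial $h$, nonzero over $d$, is invertible. Set the variables not occurring in $h$ equal to zero. We obtain a smooth scheme over the base, with nonempty fibre over $d$, which maps to $U$. It has a section \'etale-locally at $d$.

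Now fix an affine neighbourhood $T$ of $\pi(\Sigma)$, and let $O$ be its semilocal ring at $\pi(\Sigma)$. We have found a faithfully flat \'etale $O$-algebra $O'$ carrying a lattice of index zero and a point $\sigma\in U(O')$. Let $B$ be the normalization of $O/\mathfrak p$ for a prime $\mathfrak p$. We apply Proposition \ref{normal} to
$$Z=X_B,\qquad\Lambda=\cD,\qquad B'=O'\otimes_OB$$
and to the open subspace $U_B$. The fibre $U_K$ is nonempty, and it is affine because $D$ is separated. So (1) holds by Lemma \ref{section}, and (2) holds with $G=X_V$. Thus $\delta$ is torsion on $B$. By Lemma \ref{reduction} it is torsion on $O$, and hence on a neighbourhood of $\pi(\Sigma)$.
\end{proof}

By an ind-scheme we mean a filtered colimit of schemes along closed immersions.

\begin{thm}\label{main}
For every ring $R$ and every Tate $R$-module $M$, the following are equivalent:
\begin{enumerate}
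\item $\Gr(M)$ is a scheme;
\item every point of $D$ has an open neighbourhood on which $\delta$ is torsion;
\item locally over $D$, $\Gr(M)$ is a closed subscheme of $\mathbb P(\Omega)$ for a quasi-coherent sheaf $\Omega$;
\item $\Lat(M)$ is an ind-scheme.
\end{enumerate}
\end{thm}

\begin{proof}
Theorems \ref{finite} and \ref{plucker} give (1)$\Rightarrow$(2)$\Rightarrow$(3), and (3)$\Rightarrow$(1) is clear.

For (4) we use [{\bf D}], \S3.7 and Proposition 3.8. The functor $Y$ is a filtered union of algebraic spaces $Y_j$, proper and of finite presentation over $R$, which are projective schemes Nisnevich-locally on $\Spec R$. By their definition, over a field each $Y_j$ is empty or consists of all lattices between two fixed ones. Thus the nonempty fibres of the proper morphism $Y_j\to D$ are ordinary Grassmannians, on which $\cD'$ is the Pl\"ucker bundle.

Condition (4) holds if and only if every $Y_j$ is a scheme. Indeed, the inclusions among the $Y_j$ are closed immersions. Conversely, if $Y$ is an ind-scheme, the quasi-compact space $Y_j$ admits a monomorphism, locally of finite type, to a scheme. It is then a scheme by [{\bf St}], Tag 0418.

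(2)$\Rightarrow$(4). Let $T\subseteq D$ be affine and open, with a line bundle $H$ of weight $n\geq1$. Then $(\cD')^n\otimes H$ is an ordinary line bundle on $Y_j\times_DT$, ample on the fibres. It is relatively ample on an \'etale covering of $T$ ([{\bf EGA}], 9.6.4). Schemes with a relatively ample bundle descend, so $Y_j\times_DT$ is a scheme.

(4)$\Rightarrow$(2). Let $T$ be an affine neighbourhood of $d\in D$. Choose an affine \'etale neighbourhood $(T',d')\to(T,d)$ carrying a lattice $A$ of index zero. By Lemma \ref{lattices}, $T'\times_TT'$ has a finite open covering on whose members the two pull-backs of $A$ lie between two lattices $A_-\subseteq A_+$. The corresponding Grassmannians of lattices of index zero are quasi-compact. So they all map to a single $Y_j$, which also contains $A$.

Let $U\subseteq Y_j$ be an affine open neighbourhood of $A(d')$, and shrink $T'$ so that $A\in U(T')$. Let $B$ be the normalization of a quotient of $\cO_{D,d}$ by a prime. We apply Proposition \ref{normal} to
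$$Z=Y_j\times_D\Spec B,\qquad\Lambda=\cD',\qquad B'=\cO(T')\otimes_{\cO(T)}B,\qquad\sigma=A$$
and to $U_B$. Its second hypothesis holds by the choice of $j$, since the spectrum of a valuation ring maps into one member of the covering. Its first hypothesis is trivial if $Z_K$ is a point. Otherwise the complement of the nonempty affine open set $U_K$ in the Grassmannian $Z_K$ is a nonzero divisor. It is therefore the zero set of a section of a positive power of the Pl\"ucker bundle. Hence $\delta$ is torsion on $B$, and Lemma \ref{reduction} shows that it is torsion near $d$.
\end{proof}

\begin{cor}\label{small}
If $R$ is noetherian, and either regular or of dimension at most one, then $\Gr(M)$ is a scheme for every Tate $R$-module $M$.
\end{cor}

\begin{proof}
The group $H^2$ of a regular noetherian ring is torsion ([{\bf G}], II, 1.4). In the first case, apply this to the local rings of $D$. In the second, the normalizations of their integral quotients are fields or Dedekind domains, by the Krull--Akizuki theorem, and Lemma \ref{reduction} applies.
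\end{proof}

\section{Base rings over which every Grassmannian is a scheme}

To turn Theorem \ref{main} into a condition on $R$, we need to know which classes $\delta$ occur. Let $S=\Spec R$ be noetherian of finite dimension, and let $\mathcal K$ be the Nisnevich sheaf of $K$-theory spaces on $S$. We use two known results.

\begin{itemize}
\item[(a)] The torsors under $\mathcal K$ are classified by the Grothendieck group of Tate modules, which is $K_{-1}(R)$ ([{\bf S}], Theorem 1.8 and Corollary 1.9). Every element of this group is the class of a Tate module ([{\bf D}], Theorem 3.6).
\item[(b)] The graded determinant takes the torsor of $M$, up to sign, to the torsor of graded determinant theories of $M$. The rank takes it, up to the same sign, to $\Dim_M$ ([{\bf BGW}], Theorems 1.2, 1.4 and 1.8).
\end{itemize}

Here a graded determinant theory amounts to a dimension theory together with a determinant theory as in Remark \ref{alpha}.

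\begin{prop}\label{realize}
Let $R$ be any ring and $\beta\in H^2(R)$. There are an integer $n\neq0$ and a Tate $R$-module $M$ such that $D=\Z\times\Spec R$ and $\delta=n\beta$ on $\{0\}\times\Spec R$.
\end{prop}

\begin{proof}
The class $\beta$ comes from a finitely generated subring, and $D$ and $\delta$ commute with base change. So we may assume that $R$ is of finite type over $\Z$.

The group $H^2$ of a henselian local ring is the Brauer group of its residue field ([{\bf G}], III, 11.7), which is torsion. Since $S$ is noetherian, a positive multiple of $\beta$ vanishes on a finite Nisnevich covering. Line bundles are locally trivial, so the Leray spectral sequence shows that this multiple comes from $H^2_{\mathrm{Nis}}(S,\Gm)$.

Let $\mathbf K^0$ be the truncation $\tau_{\geq1}$ of the Nisnevich sheaf of $K$-theory spectra. Its first homotopy sheaf is $\Gm$, and the determinant is the map $\mathbf K^0\to\Gm[1]$. We show that this map has a section after tensoring with $\Q$, by the eigenvalue argument familiar from Adams operations.

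For an abelian group $\Gamma$, the spectrum $E=(\Sigma^\infty B\Gamma)\otimes\Q$ has $\pi_iE=\wedge^i(\Gamma\otimes\Q)$ for $i\geq1$, and no other homotopy. Squaring in $\Gamma$ induces a natural endomorphism $\psi$ of $E$, which acts by $2^i$ on $\pi_i$. So the fibre of the map to the telescope
$$E\longrightarrow E[(\psi-2)^{-1}]$$
is $(\Gamma\otimes\Q)[1]$, functorially in $\Gamma$. Take $\Gamma=C^\times$ for \'etale $R$-algebras $C$. Compose with the standard map $\Sigma^\infty BC^\times\to\tau_{\geq1}K(C)$, tensored with $\Q$, and sheafify. We get a map $(\Gm\otimes\Q)[1]\to\mathbf K^0\otimes\Q$ inducing the identity on $\pi_1$, which is the desired section.

Nisnevich cohomology of $S$ commutes with filtered colimits, and hence with $\otimes\,\Q$. Therefore
$$\pi_{-1}R\Gamma(S,\mathbf K^0)\longrightarrow H^2_{\mathrm{Nis}}(S,\Gm)$$
has torsion cokernel. Thus a positive multiple of $\beta$ is the determinant of a torsor under the rank zero part of $\mathcal K$. By (a), the induced $\mathcal K$-torsor comes from a Tate module $M$. Adding $R((t))$ does not change the class of $M$, and ensures that $D=\Dim_M$. By (b) and Remark \ref{alpha}, $M$ has the required properties.
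\end{proof}

\begin{thm}
For a ring $R$, the following are equivalent:
\begin{enumerate}
\item $\Gr(M)$ is a scheme for every Tate module $M$ over every localization $R_f$;
\item $H^2(R_{\mathfrak p})$ is a torsion group for every prime $\mathfrak p$.
\end{enumerate}
If $R$ is local, then $\Gr(M)$ is a scheme for every Tate $R$-module $M$ if and only if $H^2(R)$ is a torsion group.
\end{thm}

\begin{proof}
Under (2), the class $\alpha$ of any $M$ is locally torsion. So is its pull-back $\delta$, and Theorem \ref{main} gives (1). Conversely, a class in $H^2(R_{\mathfrak p})$ comes from some $\beta\in H^2(R_f)$. Apply Theorem \ref{main} to the module given by Proposition \ref{realize}. Under (1), it shows that $\beta$ is torsion near $\mathfrak p$. The same arguments prove the local statement, since the only open neighbourhood of the closed point is $\Spec R$.
\end{proof}

\section{Computations for explicit Tate modules}

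Let $B$ be a polynomial ring in finitely many variables over a field $k$. Let $e$ be a $2\times2$ matrix over $B$ with trace $1$ and determinant $f\neq0$. Assume that $\bar B=B/fB$ is geometrically integral over $k$. Since $e^2=e-f$, the reduction of $e$ is idempotent, and its image $J$ is an invertible $\bar B$-module. Let $R$ be any ring such that
$$k[\text{entries of }fe]\subseteq R\subseteq k+fB.$$
Then $f=\tr(fe)$ belongs to $R$, and the ideal $R\cap fB$ defines a $k$-point $o$ of $\Spec R$. Put
$$g=1+(t-1)e,\qquad h=1+(t^{-1}-1)e,\qquad\varepsilon=(2-t-t^{-1})f.$$
One has $gh=hg=1-\varepsilon$. Consider the $4\times4$ matrix
$$p=\begin{pmatrix}\varepsilon\\ g\end{pmatrix}
\begin{pmatrix}\varepsilon&(1+\varepsilon)h\end{pmatrix}
=\begin{pmatrix}\varepsilon^2&\varepsilon(1+\varepsilon)h\\ \varepsilon g&1-\varepsilon^2\end{pmatrix}.$$
Its entries lie in $R[t,t^{-1}]$. The product of its two factors in the other order is $1$, so $p^2=p$. This is the usual idempotent for Milnor patching along $g$. We define the Tate module
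$$M=p\cdot R((t))^4.$$
Its fibres are isomorphic to $\kappa((t))^2$, so $D=\Dim_M$.

\begin{prop}\label{order}
Let $d\in D$ lie over $o$. If $n\delta$ vanishes on a neighbourhood of $d$, then $J^{\otimes n}$ is trivial. Conversely, if $J^{\otimes n}$ is trivial and $R=k+fB$, then $n\alpha=0$.
\end{prop}

\begin{proof}
The first factor of $p$ identifies $B((t))^2$ with $M_B$. Let $A$ be the image of $B[[t]]^2$. At $o$ we have $M_k=k((t))^2$, with the lattice $A_0=tk[[t]]\oplus k[[t]]$. Over $\bar B$, the lattices $A=g\bar B[[t]]^2$ and $A_0$ are contained in $\bar B[[t]]^2$, with quotients $J$ and $\bar B$. So they define the same dimension theory there, and the trivializations of the determinant gerbe which they give differ by $J^{\pm1}$. Since $k+fB=B\times_{\bar B}k$, the second assertion follows from Lemma \ref{milnor}.

For the first, translation by $\Z$ preserves $\delta$, so we may assume that $d=\pi'(A_0)$. The morphism $\pi'(A):\Spec B\to D$ contracts $\Spec\bar B$ to $d$. Let $H$ be a line bundle of weight $n$ on a neighbourhood of $d$. Its value at the object $\cD_A$ is a line bundle on an open neighbourhood of $\Spec\bar B$ in the affine space $\Spec B$, and so it is trivial. Its value at $\cD_{A_0}$ is a line over $k$. By \eqref{add}, these two values differ over $\bar B$ by $J^{\otimes n}$, which must therefore be trivial.
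\end{proof}

\begin{thm}
Let $k$ be any field, let $m=(m_{ij})$ be the generic $2\times2$ matrix, and put
$$R=k[m_{11},m_{12},m_{21},m_{22}]\big/\big(\det m-(\tr m)^3\big).$$
There is a direct summand $M$ of $R((t))^4$ such that no point of $\Gr(M)$ over the origin has an affine open neighbourhood. Thus $\Gr(M)$ is not a scheme, and $\Lat(M)$ is not an ind-scheme. If $k$ has characteristic zero, the same conclusions hold at a point of a normal affine surface over $k$.
\end{thm}

\begin{proof}
By Proposition \ref{order} and Theorems \ref{finite} and \ref{main}, it suffices to find $e$ for which $J$ has infinite order. Take
$$B=k[x,y,z],\qquad e=\begin{pmatrix}y&x\\ z&1-y\end{pmatrix},\qquad f=y(1-y)-xz.$$
Then $\Spec\bar B$ is the variety of idempotents of rank one. It is an affine line bundle over $\mathbb P^1$, and $J$ is the pull-back of $\cO(-1)$. So $J$ has infinite order. The matrix $m=fe$ satisfies $\det m=(\tr m)^3$. This equation is irreducible, and the entries of $fe$ generate the fraction field of $B$. Hence they generate the ring in the statement.

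In characteristic zero, take $B=k[x,y]$ and substitute $z=1-x^2$. Then $\Spec\bar B$ is the affine part of the elliptic curve
$$y^2-y=x^3-x.$$
The second column of $e$ is a section of $J$ whose divisor is the point $(0,1)$. The curve has good reduction at $2$ and $3$, with $5$ and $7$ points respectively. So its group of $\Q$-points is torsion-free, and $J$ has infinite order. Let $R$ be the normalization of the algebra generated by the entries of $fe$. It has dimension two. It lies in $k+fB$, because $B$ is normal and $k$ is algebraically closed in $\bar B$.
\end{proof}

By Corollary \ref{small}, dimension two is the least possible for a noetherian base. We end with two examples showing that condition (2) of Theorem \ref{main} cannot be simplified.

\begin{exam}[``Torsion'' cannot be replaced by ``zero'']
Let $k=\mathbb C$ and $n\geq3$. An elliptic curve with a point of order $n$ can be written as $y(1-y)=x\,z(x)$, with $z(x)$ quadratic and the point at $(0,1)$. For the corresponding matrix $e$ over $k[x,y]$, the module $J$ has order $n$. By Proposition \ref{order}, $n\alpha$ vanishes over $k+fB$. It therefore vanishes over a finitely generated subalgebra $R$ containing the entries of $fe$. Over this surface $\Gr(M)$ is a scheme. However, $\delta$ has order exactly $n$ on every neighbourhood of a point over $o$. In particular $M$ is not locally elementary, and its determinant gerbe is not locally trivial.
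\end{exam}

\begin{exam}[$D$ cannot be replaced by $\Spec R$]
Let $C$ be the coordinate ring of the variety of idempotents of rank one, with $J$ and $g$ as above. Put
$$R=\{\varphi\in C[s]:\varphi(0)=\varphi(1)\in k\}=C[s]\times_{C\times C}k,$$
and let $o$ be the point given by $R\to k$. Patch the free modules of rank two over $C[s][t^{\pm1}]$ and $k[t^{\pm1}]$, using the identity at $s=0$ and $g$ at $s=1$. Extending scalars to $R((t))$ gives a Tate module $M$. Let $A$ and $A_0$ be its standard lattices over $C[s]$ and $k$. Then $A=A_0$ at $s=0$, while $A\subseteq A_0$ with quotient $J$ at $s=1$.

Suppose that $n\alpha$ vanished near $o$, with $n\neq0$. As in Proposition \ref{order}, we would get a line bundle on an open subset of $\Spec C[s]$ restricting to $\cO$ on $s=0$ and to $J^{\pm n}$ on $s=1$. This is impossible: $C$ is regular, so the bundle extends to $\Spec C[s]$, and $\Pic C[s]=\Pic C$. Thus $\alpha$ is not locally torsion on $\Spec R$.

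On the other hand, $D\times_R\Spec C[s]=\Z\times\Spec C[s]$. The preimage of a point $d$ over $o$ consists of $\{s=0\}$ on one sheet and $\{s=1\}$ on a different sheet. Take an affine neighbourhood of $d$ containing no other point over $o$. On the second sheet, twist the trivialization given by $A$ by $J^{\pm1}$. It then patches with the trivialization given by $A_0$, and Lemma \ref{milnor} shows that $\delta$ vanishes near $d$. Away from $o$, the scheme $\Spec R$ is open in $\Spec C[s]$, and $A$ trivializes the gerbe. Hence $\Gr(M)$ is a scheme.
\end{exam}

\end{document}
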